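\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\XX}{\mathfrak X}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{Sharp log-concavity for the multiplicities of\\ $Q$-polynomial association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greaves and Zhu recently showed that the multiplicities $m_0,\ldots,m_d$ of a symmetric $Q$-polynomial association scheme satisfy $m_{i-1}m_{i+1}/m_i^2\leqslant1$.
We show that, for every $i$, the bound $1$ can be lowered to $i/(i+1)+o(1)$ as $m_i/m_{i-1}\to\infty$, and that this constant is optimal.
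We also give an explicit improvement at every index, which for $2i\leqslant d+1$ reads $(i+1)m_{i-1}m_{i+1}\leqslant im_i^2+m_{i-1}m_i$.
Finally, we prove that the multiplicities are strictly log-concave unless the scheme is a polygon.
\end{abstract}

\section{Introduction}

A \textbf{symmetric association scheme} with $d$ classes is a partition of the pairs of a finite set into $d+1$ symmetric relations, one of them equality, whose adjacency matrices span an algebra.
This algebra has a basis of primitive idempotents $E_0,\ldots,E_d$, and their ranks $m_i=\rank(E_i)$ are the \textbf{multiplicities} of the scheme.
The scheme is \textbf{$Q$-polynomial} if the idempotents can be numbered so that $E_i$ arises by applying a polynomial of degree $i$ to the entries of $E_1$.
Delsarte~\cite{Delsarte} introduced these schemes as formal duals of distance-regular graphs, with the multiplicities in the role of the valencies $k_i$; see \cite{BannaiIto,BCN,MartinTanaka}.
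Throughout, a $Q$-polynomial scheme is symmetric and comes with a fixed such numbering.

The valencies of a distance-regular graph are log-concave, and Bannai and Ito~\cite[p.~205]{BannaiIto} conjectured that the multiplicities of a $Q$-polynomial scheme are unimodal.
Related inequalities proposed by Stanton were obtained by Sagan and Caughman~\cite{SaganCaughman} in the dual-thin case and by Pascasio~\cite{Pascasio} in the distance-regular case.
Greaves and Zhu~\cite[Theorem~1.1]{GreavesZhu} settled both conjectures.
Using quantum entropy, they proved that
\begin{align}
 m_{a+b}m_{b+c}&\geqslant m_bm_{a+b+c}, \label{eq:GZ1}\\
 m_{a+b}m_{a+c}&\geqslant m_bm_c \label{eq:GZ2}
\end{align}
in every $Q$-polynomial scheme, whenever $a,b,c\geqslant0$ and $a+b+c\leqslant d$.
For $1\leqslant i\leqslant d-1$, put
\[
 \theta_i:=\frac{m_{i-1}m_{i+1}}{m_i^2}
 \qquad\text{and}\qquad
 \rho_i:=\min\left\{\frac{m_{i-1}}{m_i},\frac{m_i}{m_{i-1}}\right\}.
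\]
Then \eqref{eq:GZ1} is equivalent to the statement that $\theta_i\leqslant1$ for all $i$.

For valencies, log-concavity cannot be improved: the incidence graph of a generalised quadrangle of order $(q,q)$ has $k_2/k_1=k_3/k_2=q$.
We show that multiplicities behave differently.
Our first result is an explicit bound.

\begin{theorem}\label{thm:explicit}
In a $Q$-polynomial scheme with $d$ classes, for each $1\leqslant i\leqslant d-1$,
\begin{equation}\label{eq:explicit}
 \theta_i^{\,\max\{1,\,2i-d\}}\leqslant\frac{i+\rho_i}{i+1}.
\end{equation}
In particular, if $2i\leqslant d+1$, then
\begin{equation}\label{eq:ultra}
 (i+1)\,m_{i-1}m_{i+1}\leqslant i\,m_i^2+m_{i-1}m_i.
\end{equation}
\end{theorem}

The Johnson scheme $J(n,d)$ has $m_i=\binom ni-\binom n{i-1}$, so $\theta_i\to i/(i+1)$ and $\rho_i\to0$ as $n\to\infty$.
Hence the coefficient $i$ in \eqref{eq:ultra} cannot be lowered.
Our second result shows that the Johnson schemes are asymptotically extremal at every index, with no restriction on $d$.

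\begin{theorem}\label{thm:sharp}
For each positive integer $i$ and each $\varepsilon>0$, there is a constant $K=K(i,\varepsilon)$ such that every $Q$-polynomial scheme with more than $i$ classes and with $m_i\geqslant Km_{i-1}$ satisfies
\[
 \theta_i\leqslant\frac{i}{i+1}+\varepsilon.
\]
\end{theorem}

Our third result determines when equality holds in \eqref{eq:GZ1}.

\begin{theorem}\label{thm:strict}
In a $Q$-polynomial scheme with $m_1\geqslant3$, inequality \eqref{eq:GZ1} is strict whenever $a,c\geqslant1$, and inequality \eqref{eq:GZ2} is strict whenever $a\geqslant1$ and $a+b+c<d$.
\end{theorem}

None of these hypotheses can be dropped.
The schemes with $m_1=2$ are the polygons, for which $m_1=\cdots=m_{d-1}=2$.
The hypercubes attain equality in \eqref{eq:GZ2} whenever $a+b+c=d$.
The remaining excluded cases are trivial.

For $i=1$, inequality \eqref{eq:ultra} already follows from the absolute bound \cite[Theorem~2.3.3]{BCN}.
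The case $i=2$ gives the following feasibility condition; for other conditions on the parameters, see \cite{GVW,Kodalen}.

\begin{corollary}
Every $Q$-polynomial scheme with at least three classes satisfies $3m_1m_3\leqslant2m_2^2+m_1m_2$.
\end{corollary}

This may be compared with the bound $c_3\geqslant\frac32c_2$ for distance-regular graphs with $c_2>1$ and diameter at least four \cite[Theorem~5.4.1]{BCN}.
The factor $(i+1)/i$ is also familiar from Mason's conjectures on matroids~\cite{Mason}.
We have not been able to decide whether \eqref{eq:ultra} itself holds when $2i>d+1$, and our proof of Theorem~\ref{thm:sharp} gives no explicit value of $K$.

Our starting point is the realisation, due to Greaves and Zhu, of the $i$-th eigenspace as a space of symmetric tensors of order $i$.
In place of entropy, we use tensors of order $2i$ and compare the exchange of two factors with the exchange of two blocks of $i$ factors.
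This comparison is a case of Enflo's inequality for cubes~\cite{Enflo}, and it plays the part of the variance drop lemma of Artstein, Ball, Barthe and Naor~\cite{ABBN}.
For Theorem~\ref{thm:sharp}, we show that a sequence of counterexamples would eventually consist of set systems with bounded block size, and we then count flats.

Section~\ref{sec:schemes} collects the facts about association schemes that we need.
Theorems~\ref{thm:explicit} and~\ref{thm:strict} are proved in Section~\ref{sec:tensors}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:limit}.

\section{\texorpdfstring{$Q$-polynomial}{Q-polynomial} association schemes}\label{sec:schemes}

The facts stated here without proof can be found in \cite{BannaiIto,BCN}.
Consider a $Q$-polynomial scheme on a set $\XX$ of $v$ vertices, with relations $R_0,\ldots,R_d$ and Bose--Mesner algebra $\cA$.
Write $m:=m_1$, and let $\circ$ be the entrywise product.
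The non-negative \textbf{Krein parameters} $a_j^*,b_j^*,c_j^*$ are defined by
\begin{equation}\label{eq:krein}
 vE_1\circ E_j=b_{j-1}^*E_{j-1}+a_j^*E_j+c_{j+1}^*E_{j+1},
\end{equation}
where terms with an index outside $\{0,\ldots,d\}$ are omitted and $c_0^*=b_d^*=0$.
They satisfy $a_0^*=0$, $c_1^*=1$ and $a_j^*+b_j^*+c_j^*=m$.
For $1\leqslant j\leqslant d$, the numbers $b_{j-1}^*$ and $c_j^*$ are positive, and
\[
 r_j:=\frac{m_j}{m_{j-1}}=\frac{b_{j-1}^*}{c_j^*}.
\]
Thus $\theta_i=r_{i+1}/r_i$.

We write $\EE$ and $\PP$ for expectation and probability with respect to a uniformly random vertex $y$.
We give $\R^{\XX}$ the inner product $\langle f,g\rangle=\EE[f(y)g(y)]$, and $fg$ denotes the pointwise product.
Let $V_j$ be the image of $E_j$, let $W:=V_1$, and let $G:=(v/m)E_1$.
For $x\in\XX$, define $\hat x\in W$ by $\hat x(y)=\sqrt m\,G_{xy}$.
Then
\begin{equation}\label{eq:hat}
 \langle\hat x,\hat y\rangle=G_{xy}
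 \qquad\text{and}\qquad
 f(x)=\sqrt m\,\langle f,\hat x\rangle\quad(f\in W).
\end{equation}
The matrix $G$ takes a constant value $t_h$ on $R_h$.
These values are distinct, and we number the relations so that $1=t_0>t_1>\cdots>t_d$.

Define polynomials $\lambda_0=1,\lambda_1,\ldots,\lambda_d$ by
\begin{equation}\label{eq:recurrence}
 mt\,\lambda_j(t)=c_j^*\lambda_{j-1}(t)+a_j^*\lambda_j(t)+b_j^*\lambda_{j+1}(t)
 \qquad(0\leqslant j<d).
\end{equation}
For $j=d$, this identity holds at $t_0,\ldots,t_d$.
For all $x,y\in\XX$, we have $|\lambda_j(G_{xy})|\leqslant1$,
\begin{equation}\label{eq:orthogonality}
 [E_j]_{xy}=\frac{m_j}{v}\lambda_j(G_{xy}),
 \qquad\text{and}\qquad
 \EE\bigl[\lambda_j(G_{xy})\lambda_l(G_{xy})\bigr]=\frac{\delta_{jl}}{m_j}.
\end{equation}
Moreover, for $f\in V_j$,
\begin{equation}\label{eq:mean}
 \text{the mean of $f$ on $\{y:(x,y)\in R_h\}$ is $\lambda_j(t_h)f(x)$.}
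\end{equation}

The connectivity statement below is known (compare \cite[Section~3]{GVW}), but we include a proof.

\begin{lemma}\label{lem:nearest}
The graph $(\XX,R_1)$ is connected, and $t_1\leqslant1-d^{-2}$.
\end{lemma}

\begin{proof}
Fix $h\geqslant1$, and put $\eta_j=\lambda_j(t_h)-\lambda_{j+1}(t_h)$ for $0\leqslant j<d$.
Then $\eta_0=1-t_h>0$, and \eqref{eq:recurrence} gives
\[
 mt_h\eta_j=c_j^*\eta_{j-1}+(m-b_j^*-c_{j+1}^*)\eta_j+b_{j+1}^*\eta_{j+1}.
\]
So $mt_1,\ldots,mt_d$ are the eigenvalues of a $d\times d$ tridiagonal matrix with positive entries next to the diagonal.
By the Perron--Frobenius theorem, every $\eta_j$ is positive when $h=1$.
Hence $\lambda_j(t_1)<1$ for $j\geqslant1$, and the graph is connected by \eqref{eq:mean}.
It has at most $d+1$ eigenvalues, so its diameter is at most $d$.
The unit vectors $\hat x$ sum to zero, so two of them are at distance at least $\sqrt2$.
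Therefore $d\sqrt{2-2t_1}\geqslant\sqrt2$.
\end{proof}

In particular, when $m=2$, the regular graph $(\XX,R_1)$ is a cycle and the vectors $\hat x$ form a regular polygon.

\section{Symmetric tensors and multiplicity inequalities}\label{sec:tensors}

\subsection{Raising and lowering operators}

Let $w_1,\ldots,w_m$ be an orthonormal basis of $W$, and let $M_a$ be pointwise multiplication by $w_a$.
Define the \textbf{raising operators}
\[
 U_a:=\sum_{j=1}^d(c_j^*)^{-1/2}E_jM_aE_{j-1},
\]
and let the \textbf{lowering operators} $L_a$ be their adjoints.

\begin{lemma}\label{lem:UL}
The operators $U_a$ commute with one another, as do the operators $L_a$.
For $1\leqslant j\leqslant d$,
\[
 \sum_aU_aL_a=I\ \text{ on }V_j
 \qquad\text{and}\qquad
 \sum_aL_aU_a=r_jI\ \text{ on }V_{j-1}.
\]
\end{lemma}

\begin{proof}
Since $\sum_aw_a(x)w_a(y)=v[E_1]_{xy}$, we have $\sum_aM_aE_jM_a=vE_1\circ E_j$.
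Both identities now follow from \eqref{eq:krein}.
Likewise, if $|j-l|>1$, then $\sum_a(E_lM_aE_j)(E_jM_aE_l)=0$, and so $E_lM_aE_j=0$.
Thus $E_{j+1}M_aE_jM_bE_{j-1}=E_{j+1}M_aM_bE_{j-1}$, which is symmetric in $a$ and $b$.
\end{proof}

Let $S^j\subseteq W^{\otimes j}$ be the space of symmetric tensors.
By Lemma~\ref{lem:UL}, the map
\[
 f\longmapsto\sum_{a_1,\ldots,a_j}\langle L_{a_1}\cdots L_{a_j}f,\mathbf 1\rangle\,w_{a_1}\otimes\cdots\otimes w_{a_j}
\]
is an isometry from $V_j$ into $S^j$, and we use it to regard $V_j$ as a subspace of $S^j$.
Then $L_a$ is the contraction of any one tensor factor with $w_a$.
Consequently $V_{j+q}\subseteq V_j\otimes S^q$.
Taking adjoints, we see that the orthogonal projection $\mathsf P_j$ of $W^{\otimes j}$ onto $V_j$ satisfies
\begin{equation}\label{eq:product}
 E_j(fw)=\sqrt{c_j^*}\;\mathsf P_j(f\otimes w)\qquad(f\in V_{j-1},\ w\in W).
\end{equation}
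The $\mathsf P_j$ are the projections of Greaves and Zhu, and the second identity of Lemma~\ref{lem:UL} restates their partial-trace relation \cite[Theorem~3.4]{GreavesZhu}.

\subsection{Exchanging tensor factors}

For $p\geqslant1$ and $q\geqslant0$, let
\[
 T\colon S^p\otimes S^q\to S^{p-1}\otimes S^{q+1}
\]
be symmetrisation over the last $q+1$ factors.
Its adjoint $T^*$ is symmetrisation over the first $p$ factors.
We let $U_a$ and $L_a$ act on $V_p\otimes S^q$ through $V_p$.
The map $T$ sends $V_p\otimes S^q$ into $V_{p-1}\otimes S^{q+1}$.
For $p\geqslant2$ it commutes with $L_a$, since it does not involve the first factor.

For a tensor in $S^p\otimes S^q$ with $p\geqslant q$, we write $\tau$ for the exchange of its first $q$ factors with its last $q$ factors.

\begin{lemma}\label{lem:exchange}
Let $p\geqslant q\geqslant1$ and $h\in S^p\otimes S^q$. Then
\[
 \|T^*h\|^2\leqslant\|Th\|^2\leqslant\frac{q\|h\|^2+\langle h,\tau h\rangle}{q+1}.
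\]
\end{lemma}

\begin{proof}
Let $\sigma$ transpose one of the first $p$ factors with one of the last $q$ factors.
The number $\delta:=\langle h,(I-\sigma)h\rangle\geqslant0$ does not depend on the choice of $\sigma$.
The tensor $Th$ is the average of $h$ and $q$ tensors of the form $\sigma h$, and $T^*h$ is the average of $h$ and $p$ such tensors.
Since symmetrisation is an orthogonal projection,
\[
 \|Th\|^2=\|h\|^2-\frac{q}{q+1}\delta
 \qquad\text{and}\qquad
 \|T^*h\|^2=\|h\|^2-\frac{p}{p+1}\delta.
\]
This proves the first inequality.
Next, $\tau=\sigma_1\cdots\sigma_q$ is a product of disjoint transpositions of the above kind.
They can be simultaneously diagonalised with eigenvalues $\pm1$, so $\sum_l(I-\sigma_l)-(I-\tau)$ is positive semidefinite.
Hence $q\delta\geqslant\|h\|^2-\langle h,\tau h\rangle$, which proves the second inequality.
\end{proof}

The next lemma is in the spirit of the operator form of weak monotonicity due to Lin, Kim and Hsieh~\cite{LinKimHsieh}.

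\begin{lemma}\label{lem:swap}
Let $1\leqslant i\leqslant d$.
\begin{enumerate}
\item[(i)] If $g\in V_{i-1}\otimes S^i$, then $\sum_a\langle U_ag,\tau U_ag\rangle\leqslant\|g\|^2$.
\item[(ii)] If $f\in V_i\otimes S^{i-1}$, then $\langle f,\tau f\rangle\leqslant r_i\|f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $U_ag\in V_i\otimes S^i$ and $\tau U_ag\in S^i\otimes V_i$.
So the sum is unchanged when $g$ is replaced by its projection onto $V_{i-1}\otimes V_i$.
Regard this projection as a linear map $\Gamma\colon V_i\to V_{i-1}$.
Then $U_ag$ becomes $U_a\Gamma$, and $\tau$ becomes transposition.
Using $\Tr(Z^2)\leqslant\Tr(ZZ^*)$ with $Z=\Gamma U_a$, we find that the sum is
\[
 \sum_a\Tr(U_a\Gamma U_a\Gamma)
 \leqslant\sum_a\Tr(\Gamma U_aL_a\Gamma^*)
 =\Tr(\Gamma\Gamma^*)\leqslant\|g\|^2.
\]

(ii) Here $\tau$ fixes the $i$-th factor, so $\langle f,\tau f\rangle=\sum_a\langle L_af,\tau L_af\rangle$.
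As before, we may replace $f$ by its projection onto $V_i\otimes V_{i-1}$, regarded as a map $\Phi\colon V_{i-1}\to V_i$.
The sum is then
\[
 \sum_a\Tr(L_a\Phi L_a\Phi)
 \leqslant\sum_a\Tr(\Phi L_aU_a\Phi^*)
 =r_i\Tr(\Phi\Phi^*)\leqslant r_i\|f\|^2.\qedhere
\]
\end{proof}

\subsection{The explicit bound}

Fix $1\leqslant i\leqslant d-1$. For $q\geqslant0$, define
\[
 \mu_q:=\max\bigl\{\|Tf\|^2: f\in V_i\otimes S^q,\ \|f\|=1\bigr\}.
\]

\begin{lemma}\label{lem:mu}
We have $b_{i-1}^*/m\leqslant\mu_q\leqslant1$ for all $q$, and $\mu_q=1$ for $q\leqslant d-i$.
\end{lemma}

\begin{proof}
Clearly $\mu_q\leqslant1$.
If $q\leqslant d-i$, then $T$ fixes every vector of the non-zero subspace $V_{i+q}$.
For the lower bound, fix $x\in\XX$, and let $\psi_j\in V_j$ be the unit vector $y\mapsto\sqrt{m_j}\,\lambda_j(G_{xy})$.
By \eqref{eq:product} and \eqref{eq:recurrence},
\[
 \|T(\psi_i\otimes\hat x^{\otimes q})\|
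 \geqslant\langle\psi_i\otimes\hat x^{\otimes q},\psi_{i-1}\otimes\hat x^{\otimes(q+1)}\rangle
 =\frac{\langle\psi_i,\psi_{i-1}\hat x\rangle}{\sqrt{c_i^*}}
 =\sqrt{\frac{b_{i-1}^*}{m}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
We have $\theta_i\mu_q\leqslant\mu_{q+1}$ for $0\leqslant q\leqslant i-1$, and
\begin{equation}\label{eq:key}
 \theta_i\mu_{i-1}\leqslant\frac{i+\rho_i}{i+1}.
\end{equation}
\end{proposition}

\begin{proof}
Choose a unit vector $f\in V_i\otimes S^q$ such that $g:=Tf$ satisfies $\|g\|^2=\mu_q$.
Put $h_a:=U_ag\in V_i\otimes S^{q+1}$.
By Lemma~\ref{lem:UL}, we have $\sum_a\|U_af\|^2=r_{i+1}$ and $\sum_a\|h_a\|^2=r_i\mu_q$.
Since $T$ commutes with $L_a$,
\[
 \sum_a\langle U_af,T^*h_a\rangle
 =\sum_a\langle L_aTU_af,g\rangle
 =\Bigl\langle T\sum_aL_aU_af,\,g\Bigr\rangle
 =r_{i+1}\mu_q.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:exchange} now give
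\begin{equation}\label{eq:CS}
 r_{i+1}\mu_q^2\leqslant\sum_a\|T^*h_a\|^2\leqslant\sum_a\|Th_a\|^2.
\end{equation}
The right-hand side is at most $\mu_{q+1}r_i\mu_q$, which proves the first assertion.
The case $q=0$ shows that $\theta_i\leqslant1$.

Now take $q=i-1$.
By Lemmas~\ref{lem:exchange} and~\ref{lem:swap}(i), the right-hand side of \eqref{eq:CS} is at most $(ir_i+1)\mu_{i-1}/(i+1)$.
This proves \eqref{eq:key} when $r_i\geqslant1$.
If $r_i<1$, then $i\geqslant2$, and Lemmas~\ref{lem:exchange} and~\ref{lem:swap}(ii), applied to $f$, give
\[
 \theta_i\mu_{i-1}\leqslant\mu_{i-1}\leqslant\frac{i-1+r_i}{i}\leqslant\frac{i+r_i}{i+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If $2i\leqslant d+1$, then $\mu_{i-1}=1$ by Lemma~\ref{lem:mu}.
Otherwise $\mu_{d-i}=1$, and Proposition~\ref{prop:key} gives $\mu_{i-1}\geqslant\theta_i^{\,2i-1-d}$.
In both cases \eqref{eq:explicit} follows from \eqref{eq:key}.
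Since $\rho_i\leqslant m_{i-1}/m_i$, we also obtain \eqref{eq:ultra}.
\end{proof}

\subsection{The case of equality}

In this subsection we extend scalars to $\mathbb C$ and use the Hermitian inner product.

\begin{lemma}\label{lem:diagonal}
Suppose that $r_i=r_{i+1}=1$ for some $2\leqslant i\leqslant d-1$.
Then $W$ has an orthonormal basis $z_1,\ldots,z_m$ such that $V_2$ is spanned by the tensors $z_k\otimes z_k$.
\end{lemma}

\begin{proof}
For $f\in V_i$, Lemma~\ref{lem:UL} gives
\[
 \sum_{a,b}\langle L_bU_af,U_aL_bf\rangle
 =\sum_{a,b}\langle U_af,U_aU_bL_bf\rangle=r_{i+1}\|f\|^2.
\]
Hence $\sum_{a,b}\|L_bU_af-U_aL_bf\|^2=(r_i-r_{i+1})\|f\|^2=0$.
So $U_aL_b$ and $L_bU_a$ restrict to the same operator $K_{ab}$ on $V_i$.
The product
\[
 K_{ab}K_{ce}=L_bU_aU_cL_e=U_aL_bL_eU_c
\]
is symmetric in $a,c$ and also in $b,e$.
Thus the $K_{ab}$ commute.
As $K_{ab}^*=K_{ba}$, they have an orthonormal basis of common eigenvectors.

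Let $f$ be a member of this basis.
Its eigenvalues $\kappa_{ab}=\langle L_bf,L_af\rangle$ satisfy $\kappa_{ab}\kappa_{ce}=\kappa_{cb}\kappa_{ae}$, so the contractions $L_af$ are all proportional.
Since $f$ is symmetric, $f=z^{\otimes i}$ for a unit vector $z\in W$.
So $V_i$ has an orthonormal basis of tensors $z_k^{\otimes i}$, and the $z_k$ are themselves orthonormal.
Finally, $V_{j-1}=\sum_aL_aV_j$ by Lemma~\ref{lem:UL}.
Hence the $z_k^{\otimes j}$ span $V_j$ for each $1\leqslant j\leqslant i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Suppose that $\theta_i=1$ for some $i$.
By Theorem~\ref{thm:explicit}, we have $r_i=r_{i+1}=1$, and $i\geqslant2$ because $r_1=m\geqslant3$.
Take $z_1,\ldots,z_m$ as in Lemma~\ref{lem:diagonal}.

The space $V_2$ is closed under complex conjugation, and its only tensors of rank one are the multiples of the $z_k\otimes z_k$.
So there is an involution $k\mapsto k'$ such that $\bar z_k$ is a multiple of $z_{k'}$.
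The function $\sum_aw_a^2$ is constant, so $V_2$ is orthogonal to $\sum_aw_a\otimes w_a$ by \eqref{eq:product}.
This means that $\langle z_k,\bar z_k\rangle=0$, and hence $k'\neq k$.

By \eqref{eq:product}, the functions $E_2(z_k^2)$ are linearly independent, and $z_kz_l\in V_0+V_1$ whenever $k\neq l$.
For distinct $k,l,n$, it follows that
\[
 \langle z_kz_l,z_n\rangle E_2(z_n^2)=E_2(z_kz_lz_n)=\langle z_nz_l,z_k\rangle E_2(z_k^2),
\]
and therefore
\begin{equation}\label{eq:distinct}
 \langle z_kz_l,z_n\rangle=0\qquad(k,l,n\text{ distinct}).
\end{equation}
Fix $k$. As $m\geqslant3$, we can choose $l\notin\{k,k'\}$, and then $k,k',l,l'$ are distinct.
The number $\langle z_kz_l,z_k\rangle=\EE[z_kz_l\bar z_k]$ is a multiple of $\langle z_kz_{k'},z_{l'}\rangle$, which is zero.
Similarly $\langle z_kz_l,z_l\rangle=0$.
Also $\EE[z_kz_l]=0$, since $z_l$ is orthogonal to $z_{k'}$.
Thus $z_kz_l=0$, and in the same way $z_{k'}z_l=0$.
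On the other hand, \eqref{eq:distinct} shows that $z_k\bar z_k-1$ is a linear combination of $z_k$ and $z_{k'}$.
Multiplying by $z_l$ gives $z_l=0$, a contradiction.

Hence $r_1>r_2>\cdots>r_d$.
For $a,c\geqslant1$, this gives
\[
 \frac{m_{a+b}}{m_b}=\prod_{j=1}^ar_{b+j}>\prod_{j=1}^ar_{b+c+j}=\frac{m_{a+b+c}}{m_{b+c}}.
\]
If $a\geqslant1$ and $a+b+c<d$, then $m_{a+b}/m_b>m_{a+b+1}/m_{b+1}\geqslant m_c/m_{a+c}$, where the last step is \eqref{eq:GZ2} with $b+1$ in place of $b$.
\end{proof}

\section{Set systems and the optimal constant}\label{sec:limit}

Throughout this section, we suppose that Theorem~\ref{thm:sharp} fails for some $i$ and $\varepsilon$.
Then there is a sequence of schemes with
\begin{equation}\label{eq:counter}
 r_i\to\infty\qquad\text{and}\qquad\theta_i>\frac{i}{i+1}+\varepsilon.
\end{equation}
By Theorem~\ref{thm:explicit}, we eventually have $d\leqslant2i-2$, so we may assume that $d$ is constant.
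Since $r_{i+1}=\theta_ir_i$ and $r_1\geqslant\cdots\geqslant r_d$, we have
\[
 r_j\to\infty\quad\text{and}\quad c_j^*/m\leqslant1/r_j\to0\qquad(1\leqslant j\leqslant i+1).
\]

We take all limits along a fixed non-principal ultrafilter, so that every bounded sequence of numbers converges.
The symbols $o(\cdot)$ and $\sim$ refer to this limit.
A vertex, set or vector means a sequence of such objects, one from each scheme, and an equality or inequality is required to hold in almost all of the schemes.
An estimate that holds for each vertex is automatically uniform, since we may choose the worst vertex in every scheme.
The same applies to sets and tuples.

\subsection{Limiting inner products}

For $0\leqslant j\leqslant i$, put $\alpha_j:=\lim a_j^*/m$, so that $\alpha_0=0$.
Let $H\in\cA$ be the matrix that takes the value $\lim t_h$ on $R_h$.
Thus $H_{xy}=G_{xy}+o(1)$.

\begin{lemma}\label{lem:concentration}
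Let $0\leqslant j\leqslant i$ and $x\in\XX$.
\begin{enumerate}
\item[(i)] $\PP(H_{xy}=\alpha_j)\geqslant\EE\bigl[\lambda_j(G_{xy})^2\,\mathbf 1\{H_{xy}=\alpha_j\}\bigr]\sim1/m_j$.
\item[(ii)] $\alpha_j<1$, and $\lambda_{j+1}$ converges coefficientwise to
\[
 \bar\lambda_{j+1}(t):=\prod_{l=0}^{j}\frac{t-\alpha_l}{1-\alpha_l}.
\]
\item[(iii)] $\PP(H_{xy}\notin\{\alpha_0,\ldots,\alpha_j\})=o(1/m_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:recurrence} and \eqref{eq:orthogonality}, we have $m_j\EE[\lambda_j(G_{xy})^2]=1$ and
\[
 m_j\EE\bigl[(G_{xy}-a_j^*/m)^2\lambda_j(G_{xy})^2\bigr]
 =\frac{b_{j-1}^*c_j^*+b_j^*c_{j+1}^*}{m^2}\to0.
\]
This proves (i).
Since $v/m_j\geqslant r_{j+1}\to\infty$, some $y\neq x$ satisfies $H_{xy}=\alpha_j$.
So $\alpha_j<1$ by Lemma~\ref{lem:nearest}.
As $b_j^*/m\to1-\alpha_j$, the rest of (ii) follows from \eqref{eq:recurrence} by induction.
By (ii), $|\lambda_{j+1}(G_{xy})|$ is bounded away from zero on the event in (iii).
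By \eqref{eq:orthogonality}, that event has probability $O(1/m_{j+1})$.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $\alpha_1>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mu} and \eqref{eq:key} give $(1-\alpha_{i-1})\lim\theta_i\leqslant i/(i+1)$.
So $\alpha_{i-1}>0$ by \eqref{eq:counter}.
Let $j$ be the least index with $\alpha_j>0$, and suppose that $j\geqslant2$.
Then $\bar\lambda_1(t)=t$ and $\bar\lambda_2(t)=t^2$.

Fix $x$, let $Y=\{y:H_{xy}=\alpha_j\}$, and fix $z\in Y$.
Apply \eqref{eq:mean} to the functions $y\mapsto\lambda_l(G_{zy})$ for $l=1,2$.
It shows that the means of $H_{zy}$ and $H_{zy}^2$ over $y\in Y$ tend to $\alpha_j^2$ and $\alpha_j^4$.
The variance therefore tends to zero, and $H_{zy}=\alpha_j^2$ for all but $o(|Y|)$ vertices $y\in Y$.
By Lemma~\ref{lem:concentration}(i) and (iii), we also have $H_{zy}\in\{0,\alpha_j\}$ for all but $o(|Y|)$ of them.
This is impossible, as $0<\alpha_j<1$.
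\end{proof}

\subsection{Construction of the set system}

We now use the Norton algebra on $W$, for which see \cite{CGS}.
The point is that it becomes associative in the limit.

\begin{lemma}\label{lem:blocks}
The number $k:=1/\alpha_1$ is an integer.
In almost all of the schemes, there are $k$-element sets $B_x$, indexed by $x\in\XX$, such that $|B_x\cap B_y|=kH_{xy}$ for all $x,y$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_1$. For $f,g\in W$, define $f\star g:=E_1(fg)/\sqrt m$.
By \eqref{eq:hat} and \eqref{eq:recurrence}, we have $\|f\star g\|\leqslant\|f\|\|g\|$ and $\hat x\star\hat x=(a_1^*/m)\hat x$, as well as
\begin{equation}\label{eq:moments}
 \|f\|^2=m\,\EE\bigl[\langle f,\hat y\rangle^2\bigr],
 \qquad
 \langle f\star g,h\rangle=m\,\EE\bigl[\langle f,\hat y\rangle\langle g,\hat y\rangle\langle h,\hat y\rangle\bigr].
\end{equation}
For unit vectors $f_1,\ldots,f_4\in W$,
\[
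 \frac1m\EE[f_1f_2f_3f_4]=\frac1m\sum_{l=0}^2\langle E_l(f_1f_2),E_l(f_3f_4)\rangle.
\]
In absolute value, the term $l=0$ contributes at most $1/m$, and by \eqref{eq:product} the term $l=2$ contributes at most $c_2^*/m$.
Hence $\langle(f_1\star f_2)\star f_3,f_4\rangle=\langle f_1\star f_2,f_3\star f_4\rangle$ is symmetric in its four arguments up to $o(1)$.

Let $\mathcal W$ be the inner product space of bounded sequences of vectors in $W$, modulo those whose norm tends to zero.
By the above, $\star$ is a commutative and associative product on $\mathcal W$, and each $\hat x/\alpha$ is an idempotent.
Non-zero idempotents have norm at least one.
Idempotents $e,e'$ with $e\star e'=0$ are orthogonal, since $\langle e,e'\rangle=\langle e,e\star e'\rangle$.
It follows that each idempotent is a finite sum of distinct primitive idempotents, and that distinct primitive idempotents are orthogonal.
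So in $\mathcal W$ we can write
\[
 \hat x=\sum_{u\in A(x)}u,
\]
where $A(x)$ is a finite set and each $u/\alpha$ is a primitive idempotent.

Let $u\in A(x)$, put $\omega=\|u\|^2$, and represent $u$ by a sequence.
For every $y$, the limit of $\langle u,\hat y\rangle$ is $\omega$ if $u\in A(y)$, and is $0$ otherwise.
Let $Y_u=\{y:\langle u,\hat y\rangle>\omega/2\}$.
By \eqref{eq:moments},
\[
 m\,\EE[\langle u,\hat y\rangle^2]\to\omega
 \qquad\text{and}\qquad
 m\,\EE[\langle u,\hat y\rangle^3]\to\alpha\omega.
\]
In view of the first limit, the vertices outside $Y_u$ contribute $o(1)$ to the second.
So $m\omega^2|Y_u|/v\to\alpha$, and the first limit then gives $\alpha\leqslant\omega$.
Since $|Y_u|$ has order $v/m$, Lemma~\ref{lem:concentration}(iii) provides $y,z\in Y_u$ with $H_{yz}\leqslant\alpha$.
But $H_{yz}$ is the sum of the squared norms of the members of $A(y)\cap A(z)$.
Hence $\omega=\alpha$ and $A(y)\cap A(z)=\{u\}$.
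We conclude that $|A(x)|=k$ and $|A(x)\cap A(y)|=kH_{xy}$ for all $x,y$.

It remains to realise these sets in the individual schemes.
If $H_{yz}=\alpha$, then $\hat y\star\hat z=\alpha u$ in $\mathcal W$, where $u$ is the unique member of $A(y)\cap A(z)$.
We have just seen that every $u$ arises in this way.
So $u\mapsto Y_u$ is a bijection onto the family of sets
\[
 \{x\in\XX:\langle\hat y\star\hat z,\hat x\rangle>\alpha^2/2\}
 \qquad(y,z\in\XX,\ H_{yz}=\alpha).
\]
This family is defined in each scheme.
Let $B_x$ consist of those of its members that contain $x$.
Then $|B_x\cap B_y|=kH_{xy}$ along every sequence of pairs $(x,y)$, and therefore for all pairs in almost all of the schemes.
\end{proof}

We call the sets $B_x$ \textbf{blocks} and their elements \textbf{points}.
For $0\leqslant j\leqslant i$, put $s_j:=k\alpha_j$, and for $0\leqslant j\leqslant i+1$, put
\[
 \Lambda_j(s):=\prod_{l=0}^{j-1}(s-s_l).
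\]
With $\bar\lambda_0=1$, we have $\bar\lambda_j(H_{xy})=\Lambda_j(|B_x\cap B_y|)/\Lambda_j(k)$.

\begin{lemma}\label{lem:second-moment}
For $0\leqslant j\leqslant i+1$, we have $\EE[\bar\lambda_j(H_{xy})^2]\sim1/m_j$.
Moreover, $s_0,\ldots,s_i$ are distinct, and for $0\leqslant j\leqslant i$,
\begin{equation}\label{eq:Nj}
 \PP(|B_x\cap B_y|=s_j)\sim\frac{N_j^2}{m_j},
 \qquad\text{where }N_j:=\frac{\Lambda_j(k)}{\Lambda_j(s_j)}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, the matrix $H\in\cA$ is positive semidefinite with trace $v$.
Since $\alpha_1>0$, Lemma~\ref{lem:concentration}(i) gives
\[
 \Tr(HE_1)=vm\,\EE[H_{xy}G_{xy}]\geqslant(1-o(1))v.
\]
Hence $\|H-G\|_1=o(v)$, where $\|\cdot\|_1$ is the trace norm.
Entrywise multiplication by $G$ or $H$ preserves both positive semidefiniteness and trace, so it does not increase the trace norm of a symmetric matrix.
Thus $\|H^{\circ l}-G^{\circ l}\|_1=o(v)$ and $\|G^{\circ l}\|_1=v$ for each fixed $l$.
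With polynomials applied entrywise, we get $\|\bar\lambda_j(H)-\lambda_j(G)\|_1=o(v)$.
Multiplying by $E_j$ and taking traces yields
\[
 vm_j\,\EE\bigl[\bar\lambda_j(H_{xy})\lambda_j(G_{xy})\bigr]=v+o(v).
\]
On each relation, either $\bar\lambda_j(H_{xy})=0$ or $\lambda_j(G_{xy})\sim\bar\lambda_j(H_{xy})$.
This proves the first assertion.
For $j\leqslant i$, Lemma~\ref{lem:concentration}(iii) reduces it to $\bar\lambda_j(\alpha_j)^2\,\PP(H_{xy}=\alpha_j)\sim1/m_j$.
So $\bar\lambda_j(\alpha_j)\neq0$, and the other assertions follow.
\end{proof}

\subsection{Counting flats}

The structure that we find next is modelled on perfect matroid designs~\cite{YoungEdmonds}, and the use of maximal kernels follows the $\Delta$-system method of Deza, Erd\H os and Frankl~\cite{DEF}.

For a set or tuple $F$ of points, let $\pi(F)$ be the probability that $B_y$ contains $F$.
A set is \textbf{closed} if it is an intersection of one or more blocks.
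For $0\leqslant j\leqslant i$, a \textbf{$j$-flat} is a set $F$ of $s_j$ points with $\pi(F)\neq o(1/m_j)$.
We declare the empty tuple to be \textbf{independent}.
For $1\leqslant j\leqslant i+1$, a tuple $(p_1,\ldots,p_j)$ of points of some block is independent if $(p_1,\ldots,p_{j-1})$ is independent and $p_j$ lies outside the $(j-1)$-flat containing $p_1,\ldots,p_{j-1}$.
The next lemma justifies this recursive definition.

\begin{lemma}\label{lem:flats}
The following hold for $0\leqslant j\leqslant i$.
\begin{enumerate}
\item[(i)] $s_0<s_1<\cdots<s_j$.
\item[(ii)] Every $j$-flat $F$ is closed and satisfies $\pi(F)\sim N_j/m_j$.
\item[(iii)] Every independent $j$-tuple lies in a unique $j$-flat, which is the intersection of all blocks containing the tuple.
\item[(iv)] A closed set $C$ contains exactly $\Lambda_{j+1}(|C|)$ independent $(j+1)$-tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
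We use induction on $j$.
For $j=0$, the only flat is the empty set, which is closed by \eqref{eq:Nj}.
Let $j\geqslant1$.
By \eqref{eq:Nj}, some closed set has size $s_j$.
By the earlier cases of (iv), the numbers $\Lambda_1(s_j),\ldots,\Lambda_j(s_j)$ are non-negative, and by Lemma~\ref{lem:second-moment} they are non-zero.
So $s_j>s_{j-1}$, which proves (i).

Let $F$ be a $j$-flat.
Choose $F'\supseteq F$ of the largest size for which $\pi(F')\neq o(1/m_j)$.
Fix $x\in\XX$.
By maximality and Lemma~\ref{lem:concentration}(iii), all but $o(v/m_j)$ of the vertices $y$ with $B_y\supseteq F'$ satisfy
\begin{equation}\label{eq:generic}
 B_x\cap B_y=B_x\cap F'
 \qquad\text{and}\qquad
 |B_x\cap B_y|\in\{s_0,\ldots,s_j\}.
\end{equation}
Taking $B_x\supseteq F'$ shows that $F'=F$ and that $F$ is closed.
For general $x$, it shows that a block meeting $F$ in more than $s_{j-1}$ points contains $F$.

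Suppose that $F$ contains an independent $j$-tuple.
Any block containing this tuple shares with $F$ a $(j-1)$-flat and a further point, and hence contains $F$.
So $F$ is the intersection of all blocks containing the tuple, and no other $j$-flat contains the tuple.
By (iv) for $j-1$, a block therefore contains at most $N_j$ of the $j$-flats, with equality only if each of its independent $j$-tuples lies in one.

Let $\chi$ be the indicator function of $\{y:B_y\supseteq F\}$.
By \eqref{eq:generic}, all but a proportion $o(1)$ of the pairs of blocks containing $F$ meet exactly in $F$.
As $\bar\lambda_j(\alpha_j)=1/N_j$, we deduce from \eqref{eq:orthogonality} that
\[
 \pi(F)=\|\chi\|^2\geqslant\langle\chi,E_j\chi\rangle\sim m_j\pi(F)^2/N_j.
\]
Thus $\pi(F)\leqslant(1+o(1))N_j/m_j$.
On the other hand, by \eqref{eq:Nj}, the sum of $\pi(F)$ over the $j$-flats in any given block is at least $(1-o(1))N_j^2/m_j$.
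So each block contains exactly $N_j$ of the $j$-flats, and each of them satisfies $\pi(F)\sim N_j/m_j$.
This proves (ii) and (iii).

By (iii), each independent $j$-tuple in a closed set $C$ has exactly $|C|-s_j$ independent extensions in $C$.
This proves (iv).
\end{proof}

By (ii), the $j$-flats are exactly the sets of $s_j$ points with $\pi(F)\geqslant N_j/(2m_j)$.
So flats and independent tuples are defined in the individual schemes, and we may count them there.
Write $\beta_j:=\Lambda_j(s_j)$ for the number of independent $j$-tuples in a $j$-flat.

\begin{lemma}\label{lem:closed}
If $C$ is closed, then either $\Lambda_{i+1}(|C|)=0$ or
\[
 \Lambda_{i+1}(|C|)\geqslant\frac{i+1}{i}\cdot\frac{\beta_i^2}{\beta_{i-1}}.
\]
\end{lemma}

\begin{proof}
First let $1\leqslant j\leqslant i$, and let $C$ be closed of size $s>s_j$.
Choose a $j$-flat $F\subseteq C$ and a point $p\in C\setminus F$.
For each $(j-1)$-flat $D\subseteq F$, Lemma~\ref{lem:flats}(iii) gives a $j$-flat $D'$ with $D\cup\{p\}\subseteq D'\subseteq C$.
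By uniqueness, $D'\cap F=D$.
Hence
\begin{equation}\label{eq:convex}
 s-s_j\geqslant s_j-s_{j-1}.
\end{equation}
Taking $C$ to be a $(j+1)$-flat for $j<i$ shows that the differences $s_j-s_{j-1}$ are non-decreasing.
As $s_0=0$, we get $s_i-s_{i-1}\geqslant s_i/i$.

Now let $C$ be closed of size $s$, with $\Lambda_{i+1}(s)\neq0$.
By Lemma~\ref{lem:flats}, we have $s>s_i$, so the construction applies with $j=i$.
In particular, $s/s_i\geqslant(i+1)/i$.
There are $\Lambda_{i-1}(s_i)/\beta_{i-1}$ choices of $D$, and they give distinct $i$-flats $D'$ in $C$ through $p$.
We count the $i$-flats in $C$ through $p$ by means of the independent $i$-tuples that begin with $p$, and obtain
\[
 \frac{\Lambda_i(s)/s}{\beta_i/s_i}\geqslant\frac{\Lambda_{i-1}(s_i)}{\beta_{i-1}}.
\]
Together with \eqref{eq:convex} and the identity $(s_i-s_{i-1})\Lambda_{i-1}(s_i)=\beta_i$, this gives
\[
 \Lambda_{i+1}(s)=(s-s_i)\Lambda_i(s)
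 \geqslant\frac{s}{s_i}\cdot\frac{\beta_i^2}{\beta_{i-1}}
 \geqslant\frac{i+1}{i}\cdot\frac{\beta_i^2}{\beta_{i-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $j\leqslant i+1$, let $\mathcal I_j$ be the set of independent $j$-tuples.
By Lemma~\ref{lem:flats}(iv), we have $\sum_{\mathbf p\in\mathcal I_j}\pi(\mathbf p)=\Lambda_j(k)$.
For $j\leqslant i$, each term is asymptotic to $N_j/m_j$, so $|\mathcal I_j|\sim\beta_jm_j$.

For $\mathbf p\in\mathcal I_{i-1}$, the values of $\pi$ on the independent extensions of $\mathbf p$ by one point sum to $(k-s_{i-1})\pi(\mathbf p)$.
So all such tuples $\mathbf p$ have asymptotically the same number of extensions, namely $|\mathcal I_i|/|\mathcal I_{i-1}|$.
If $(\mathbf p,p,p')$ is independent, then so are $(\mathbf p,p)$ and $(\mathbf p,p')$.
Therefore
\begin{equation}\label{eq:tuples}
 |\mathcal I_{i+1}|\leqslant(1+o(1))\frac{|\mathcal I_i|^2}{|\mathcal I_{i-1}|}
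 \sim\frac{\beta_i^2}{\beta_{i-1}}\cdot\frac{m_i^2}{m_{i-1}}.
\end{equation}

Let $Z:=\Lambda_{i+1}(|B_x\cap B_y|)$, whose distribution does not depend on $x$.
Averaging over $x$ and using the Cauchy--Schwarz inequality, we get
\[
 \EE[Z]=\sum_{\mathbf p\in\mathcal I_{i+1}}\pi(\mathbf p)^2\geqslant\frac{\Lambda_{i+1}(k)^2}{|\mathcal I_{i+1}|}.
\]
By Lemmas~\ref{lem:second-moment} and~\ref{lem:closed}, and then \eqref{eq:tuples},
\[
 \frac1{m_{i+1}}\sim\frac{\EE[Z^2]}{\Lambda_{i+1}(k)^2}
 \geqslant\frac{i+1}{i}\cdot\frac{\beta_i^2}{\beta_{i-1}}\cdot\frac1{|\mathcal I_{i+1}|}
 \geqslant(1-o(1))\,\frac{i+1}{i}\cdot\frac{m_{i-1}}{m_i^2}.
\]
Hence $\lim\theta_i\leqslant i/(i+1)$, which contradicts \eqref{eq:counter}.
\end{proof}

\end{document}
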